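\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Marked order polytopes as flow polytopes]{Marked order polytopes as flow polytopes:\\ sections, rigidity \& hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, M\'esz\'aros and St.~Dizier showed that marked order polytopes of strongly planar marked posets are flow polytopes. We remove the hypothesis: every integrally marked order polytope is a section of a flow polytope, and we determine the least possible codimension. It is zero exactly when a graph read off from the marked poset is planar. For order polytopes, we prove that this planarity is necessary even for combinatorial equivalence to a flow polytope. That statement fails for markings with three values, and in general it is NP-hard to decide whether a marked order polytope has the face lattice of a flow polytope.
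\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $P$ be a finite poset, $A\subseteq P$ a subset containing its minimal and maximal elements, and $\lambda\colon A\to\Z$ an order-preserving map. The \textbf{marked order polytope} of the \textbf{marked poset} $(P,A,\lambda)$ is
\[\OO(P,A)_\lambda=\{x\in\R^P\mid x_p\le x_q\text{ for }p<q,\ \ x_a=\lambda(a)\text{ for }a\in A\}.\]
These polytopes were defined by Ardila, Bliem and Salazar \cite{ABS}. They include the Gelfand--Tsetlin polytopes and Stanley's order polytopes $\OO(P)$ \cite{Sta}.

M\'esz\'aros, Morales and Striker \cite[Theorem 3.14]{MMS} proved that $\OO(P)$ is integrally equivalent to a flow polytope when $P$ is strongly planar. Liu, M\'esz\'aros and St.~Dizier \cite[Theorem 1.2]{LMS} extended this to marked posets with a bounded strongly planar embedding, which is an upward planar drawing with a condition on the marked elements of each face. Our first theorem applies to all marked posets and is optimal for each of them.

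We attach to $(P,A,\lambda)$ a graph $H$ with one edge for each facet. Roughly, it is the Hasse diagram with the marked elements merged and the redundant relations discarded; see Definition \ref{def:H}. A \textbf{splitting} of $H$ is a connected graph $H'$ with the same edge set, from which $H$ is obtained by identifying vertices. Writing $g$ for orientable genus, set
\[\kappa(H)=\min\bigl\{|V(H')|-|V(H)|+2g(H')\bigm| H'\text{ a splitting of }H\bigr\}.\]
A \textbf{section} $Q$ of a polytope $F$ is a nonempty intersection of $F$ with an affine subspace. Its codimension is $\dim F-\dim Q$.

\begin{theorem}\label{thm:section}
Let $(P,A,\lambda)$ be any marked poset, with facet graph $H$.
\begin{itemize}
\item[(i)] $\OO(P,A)_\lambda$ is integrally equivalent to a section of codimension $\kappa(H)$ of a flow polytope.
\item[(ii)] It is not affinely equivalent to a section of smaller codimension of any flow polytope.
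\end{itemize}
In particular, $\OO(P,A)_\lambda$ is integrally equivalent to a flow polytope if and only if it is affinely equivalent to one, and this happens if and only if $H$ is planar.
\end{theorem}

The strongest converse to \cite[Theorem 1.2]{LMS} that one could hope for would say that when $H$ is nonplanar, $\OO(P,A)_\lambda$ does not even have the face lattice of a flow polytope. We determine for how many marking values this is true.

\begin{theorem}\label{thm:rigid}
Suppose $\lambda$ takes at most two values, as it does for order polytopes. Then $\OO(P,A)_\lambda$ is combinatorially equivalent to a flow polytope, with arbitrary netflow, if and only if $H$ is planar. This is false for markings with three values.
\end{theorem}

For general markings, no efficiently checkable condition can replace planarity unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Given $(P,A,\lambda)$, it is NP-hard to decide whether $\OO(P,A)_\lambda$ is combinatorially equivalent to a flow polytope, even if $|\lambda(a)|\le|P|$ for all $a\in A$.
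\end{theorem}

Two papers since \cite{LMS} are close to the planar case of Theorem \ref{thm:section}. Rietsch and Williams \cite[Theorem B]{RW} identify the polar of the root polytope of a strongly connected planar quiver with a flow polytope. This is the planar case of Proposition \ref{prop:upper} with all constants $c_e=1$. Higashitani and Ohsugi \cite[Theorem 1.1]{HO} determine which unit flow polytopes are affinely equivalent to order polytopes, by applying Whitney's planarity criterion to matroids of facet normals. For order polytopes our $H$ is their graph $K(P)$. The last sentence of Theorem \ref{thm:section} extends the ideas of these two papers.

For $\kappa>0$ we use the known relation between flows and homology on surfaces (see \cite{CEN}). We also build a surface from a family of cycles, as is done over $\Z/2$ by Abrams and Slilaty \cite{AS} and by Bruhn and Diestel \cite{BD}. The additional issue here is that a section may rescale each facet inequality by a different real number. Theorems \ref{thm:rigid} and \ref{thm:hard} need other methods, because a face lattice does not determine the matroid of facet normals.

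\medskip

\noindent{\bf Roadmap of the paper.} Section \ref{sec:facet} fixes our conventions on flow polytopes and defines the facet graph. In Section \ref{sec:section} we prove Theorem \ref{thm:section}, and we determine when the network can be chosen with a single sink. Section \ref{sec:rigid} proves Theorem \ref{thm:rigid}, and Section \ref{sec:hard} proves Theorem \ref{thm:hard}.

\section{Flow polytopes and facet graphs}
\label{sec:facet}

In this section we describe both families of polytopes by graphs. Graphs may have parallel edges.

\subsection{Background on flow polytopes}
Let $G$ be a directed graph and $a\in\Z^{V(G)}$. A vector $y\in\R^{E(G)}$ has \textbf{netflow} $a$ if outflow minus inflow equals $a_v$ at each vertex $v$. The vectors with netflow $0$ are \textbf{circulations}. They form a space $Z(G)$, of dimension $|E(G)|-|V(G)|+1$ when $G$ is connected. For acyclic $G$, the \textbf{flow polytope} $\F_G(a)$ consists of the nonnegative vectors with netflow $a$. Faces and products of flow polytopes are flow polytopes.

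Without changing a nonempty flow polytope, we may delete the edges whose flow is always zero, and then identify one vertex from each component, adding their netflows. We call the resulting network \textbf{reduced}. It is connected, and the affine span of its flow polytope is a translate of $Z(G)$.

Two polytopes are \textbf{combinatorially equivalent} if their face lattices are isomorphic. They are \textbf{affinely equivalent} if an affine bijection of their affine spans carries one onto the other, and \textbf{integrally equivalent} if this bijection can be chosen to match the integer points of the spans.

\subsection{The facet graph}
Let $H$ be a connected loopless directed graph with a root $*$, and let $c\in\Z^{E(H)}$. For an edge $e=(p,q)$ put $s_e(x)=x_q-x_p+c_e$, where $x_*=0$. Define
\[Q(H,c)=\{x\in\R^{V(H)\setminus\{*\}}\mid s_e(x)\ge0\text{ for all }e\in E(H)\}.\]
We call $(H,c)$ \textbf{minimal} if $Q(H,c)$ is a full-dimensional polytope and no inequality is redundant.

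For an element $p$ of a marked poset, let
\[\lambda^-(p)=\max\{\lambda(a)\mid a\in A,\ a\le p\},\qquad \lambda^+(p)=\min\{\lambda(a)\mid a\in A,\ a\ge p\}.\]
Both functions are order-preserving. Call $p$ \textbf{free} if $\lambda^-(p)<\lambda^+(p)$.

\begin{definition}\label{def:H}
The vertices of the \textbf{facet graph} $H$ of $(P,A,\lambda)$ are the free elements and a root $*$. For free $p$ and $q$, it has the following edges and inequalities $s_e\ge 0$:
\begin{itemize}
\item $(p,q)$, with $x_p\le x_q$, if $p\lessdot q$ and $\lambda^-(q)<\lambda^+(p)$;
\item $(*,p)$, with $x_p\ge\lambda^-(p)$, if no free $r<p$ has $\lambda^-(r)=\lambda^-(p)$;
\item $(p,*)$, with $x_p\le\lambda^+(p)$, if no free $r>p$ has $\lambda^+(r)=\lambda^+(p)$.
\end{itemize}
\end{definition}

For an order polytope $\OO(P)$, this is the Hasse diagram of $P\sqcup\{\hat0,\hat1\}$ with $\hat0$ and $\hat1$ identified. The facets of marked order polytopes were described by Pegel \cite{Peg}. We prove the form of that description which we need.

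\begin{proposition}\label{prop:facets}
The pair $(H,c)$ of Definition \ref{def:H} is minimal, and projection onto the free coordinates is an integral equivalence $\OO(P,A)_\lambda\to Q(H,c)$.
\end{proposition}
\begin{proof}
The other coordinates are constant integers. The projection consists of the order-preserving $x$ on the free elements with $\lambda^-\le x\le\lambda^+$, so it lies in $Q(H,c)$.

Conversely, let $x\in Q(H,c)$. If $p<q$ are free and $\lambda^-(q)<\lambda^+(p)$, then every saturated chain from $p$ to $q$ is a path in $H$, so $x_p\le x_q$. Taking for $p$ a minimal free element below $q$ with $\lambda^-(p)=\lambda^-(q)$, if there is one, gives $x_q\ge\lambda^-(q)$. Dually $x\le\lambda^+$. These bounds imply the remaining order relations.

The inequality of $(*,p)$ is strict at $x=\lambda^+$. It is the only one violated if we start from $x=\lambda^-$ and lower $x_p$ slightly. The edges $(p,*)$ are symmetric. For an edge $(p,q)$ choose $t$ with $\lambda^-(q)<t<\lambda^+(p)$. Given $h\colon P\to\R$ and a small $\epsilon>0$, let $x_r$ be the median of $\lambda^-(r)$, $t+\epsilon h(r)$ and $\lambda^+(r)$. If $h$ is strictly increasing, then $x\in Q(H,c)$ and $x_p<x_q$. Reversing one edge of a Hasse diagram creates no directed cycle, so we may instead take $h$ decreasing along $p\lessdot q$ and increasing along all other covers. Then $x$ violates only $x_p\le x_q$. Thus each inequality is irredundant, and strict somewhere on $Q(H,c)$.
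\end{proof}

\section{Marked order polytopes as sections of flow polytopes}
\label{sec:section}

In this section we prove Theorem \ref{thm:section} for every minimal pair $(H,c)$. Write $Q=Q(H,c)$, $E=E(H)$ and $d=\dim Q=|V(H)|-1$. We assume $d\ge1$, the case of a point being trivial.

\subsection{Constructing the section}

\begin{proposition}\label{prop:upper}
$Q$ is integrally equivalent to a section of codimension $\kappa(H)$ of a flow polytope.
\end{proposition}
\begin{proof}
Take a splitting $H'$ attaining $\kappa=\kappa(H)$, and embed it cellularly in the oriented surface of genus $g(H')$. Let $G$ be the dual graph, with each edge directed from the face on its left to the face on its right. The boundary of a face $f$ is a closed walk in $H'$, hence in $H$. The signed sum of the $s_e(x)$ along it is therefore an integer $a_f$ independent of $x$. So $s(x)=(s_e(x))_{e\in E}$ has netflow $a$ on $G$.

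Since $H$ is connected, $s$ is injective, and $s(x)$ is integral exactly when $x$ is. Thus $s$ is an integral equivalence from $Q$ to $W\cap\R^E_{\ge0}$, where $W$ is the image of $s$. By Euler's formula, the vectors with netflow $a$ form an affine space of dimension
\[|E|-|V(G)|+1=|V(H')|-1+2g(H')=d+\kappa.\]
If $\kappa=0$, this space is $W$. Then $G$ is acyclic because $Q$ is bounded, and $s(Q)=\F_G(a)$.

If $\kappa>0$, then $G$ may have directed cycles, and we add capacities in the usual way (cf.\ \cite[Proposition 2.2]{DJ}). Choose an integer $N$ exceeding every $s_e$ on $Q$. Let $F$ be the set of vectors in $[0,N]^E$ with netflow $a$. Then $s(Q)=F\cap W$. Interior points of $Q$ map into $(0,N)^E$, so $\dim F=d+\kappa$. Now replace each edge $e=(f,f')$ of $G$ by a new vertex $v_e$ of netflow $-N$ and two edges $(f,v_e)$, $(f',v_e)$, and add $N$ to the netflow of $f'$. The new graph is acyclic, and $y\mapsto(y_e,N-y_e)_{e\in E}$ is an integral equivalence from $F$ to its flow polytope.
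\end{proof}

\subsection{Optimality of the codimension}

\begin{proposition}\label{prop:lower}
If $Q$ is affinely equivalent to a section of a flow polytope $F$, then $\dim F\ge d+\kappa(H)$.
\end{proposition}
\begin{proof}
Let $F=\F_G(a)$ with $G$ reduced, and identify $Q$ with the section. For each $e\in E$, choose an edge of $G$ whose nonnegativity defines the facet $e$, and call it $e$ as well. These edges are distinct. On $Q$, the flow through $e$ equals $\mu_es_e(x)$ for some real $\mu_e>0$. Contract all other edges of $G$, deleting those among them that become loops. This gives a connected graph $G'$ with edge set $E$ and vertices $f_0,\dots,f_m$, where
\begin{equation}\label{eq:dim}
|E|-m=\dim Z(G')\le\dim Z(G)=\dim F.
\end{equation}

For $1\le i\le m$ define $b_i\in\R^E$ by $b_i(e)=\mu_e$ if $e$ leaves $f_i$, by $b_i(e)=-\mu_e$ if $e$ enters $f_i$, and by $b_i(e)=0$ on loops and all other edges. These vectors are linearly independent because $G'$ is connected. Conservation at $f_i$ says that $\sum_e b_i(e)s_e(x)$ is constant on $Q$. As $Q$ is full-dimensional, $b_i\in Z(H)$.

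Write each circulation $b_i$ as a positive combination of oriented cycles of $H$, viewed as $\{0,\pm1\}$-vectors, whose nonzero entries have the same signs as those of $b_i$. Expanding $b_1\wedge\dots\wedge b_m\ne0$, we can choose one cycle $C_i$ from each combination so that $C_1,\dots,C_m$ are linearly independent. For each $e$, at most one $b_i(e)$ is positive and at most one is negative. So no two of the $C_i$ traverse an edge in the same direction.

The edge directions not used by the $C_i$ enter and leave each vertex equally often, so they decompose into closed walks. Take a polygon for each of these walks and for each $C_i$, and glue the two sides that traverse each edge. We get a closed oriented surface, with $t$ components and $\varphi$ faces say. It carries a graph with edge set $E$, from which $H$ is obtained by identifying vertices. The face boundaries of each component sum to zero in $\R^E$, so $m\le\varphi-t$.

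If $t>1$, then since $H$ is connected, two components contain copies of the same vertex of $H$. Identify these copies and concatenate the cyclic orders of their edges. This merges two components and two faces, so $\varphi-t$ is unchanged. Repeating, we obtain a splitting $H'$ embedded cellularly, with at least $m+1$ faces, in a connected oriented surface of some genus $g\ge g(H')$. Euler's formula and \eqref{eq:dim} give
\begin{equation}\label{eq:euler}
\kappa(H)\le|V(H')|-|V(H)|+2g\le|E|-m-d\le\dim F-d,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}]
Combine Propositions \ref{prop:facets}, \ref{prop:upper} and \ref{prop:lower}. A section of codimension zero is the whole polytope, and $\kappa(H)=0$ exactly when $H$ is planar.
\end{proof}

\begin{example}\label{ex:bowtie}
The graph $H$ is a minor of the Hasse diagram with $A$ identified to a point. So we get a flow polytope whenever the Hasse diagram has a plane drawing, upward or not, with all marked elements on one face. This includes the ordinary and skew Gelfand--Tsetlin polytopes.

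The bowtie poset $B=\{a,a'<b,b'\}$ is not strongly planar \cite{MMS}. Its facet graph is a wheel, so $\OO(B)$ is nevertheless a flow polytope. In the other direction, identifying two vertices raises the genus by at most one, so $g(H)\le\kappa(H)\le 2g(H)$. For the order polytope of the ordinal sum of two $n$-element antichains we have $K_{n,n}\subseteq H$, so the codimension is at least $(n-2)^2/4$.
\end{example}

\subsection{Networks with one sink}
The Kostant partition function formulas of \cite{LMS} rest on the Lidskii formulas \cite{BV}, which require that only one vertex have negative netflow. We can also say when such a network exists. Label each edge of the facet graph at $*$ by the marking $\lambda^\pm(p)$ in its inequality. The polytope is a product over the components of $H-*$, and we state the result for one factor.

\begin{corollary}
Suppose $H-*$ is connected. Then $\OO(P,A)_\lambda$ is integrally equivalent to a flow polytope with only one vertex of negative netflow if and only if $H$ has a plane drawing in which the labels, read once around $*$ from a suitable edge, weakly increase.
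\end{corollary}
\begin{proof}
Each free element has an upward path and a downward path to $*$. Hence $H$ has no cut vertex, and the faces of any plane drawing are bounded by cycles. In the proof of Proposition \ref{prop:upper}, faces avoiding $*$ get netflow $0$, and faces at $*$ get the successive differences of the labels around $*$. So the condition says that for some drawing only one face has negative netflow. This proves sufficiency.

For necessity, follow the proof of Proposition \ref{prop:lower} with $\dim F=d$, choosing $f_0$ so that $f_1,\dots,f_m$ have nonnegative netflow. By \eqref{eq:dim} the $b_i$ span $Z(H)$, so the minimal edge cuts of $G'$ are the cycles of $H$. Hence $G'$ has no loop or cut vertex, and the edges at $f_i$ form a minimal cut. Therefore $b_i$ is a positive multiple of $C_i$, and the signed sum of the $s_e$ along $C_i$ is nonnegative. By \eqref{eq:euler}, $H'=H$ and $g=0$. No components were merged, since $H$ has no cut vertex. We have thus drawn $H$ on the sphere with faces $C_1,\dots,C_m$ and one more.
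\end{proof}

\section{Order polytopes up to combinatorial equivalence}
\label{sec:rigid}

In this section we show that, within our two families, the face lattice determines the linear relations among the facet normals at each vertex. We then prove Theorem \ref{thm:rigid}.

A \textbf{slack} for a facet $e$ of a polytope is an affine function $s_e$ that vanishes on $e$ and is positive on the rest of the polytope. We write $n_e$ for its linear part. A choice of slacks is \textbf{uniform} if each edge $vw$ of the polytope has a \textbf{length} $\ell(vw)>0$ such that
\[s_e(w)-s_e(v)\in\{0,\pm\ell(vw)\}\quad\text{for all facets }e.\]
For a minimal pair $(H,c)$ the slacks $s_e$ are uniform. Indeed, the inequalities tight along an edge of $Q(H,c)$ form a spanning subgraph with two components, and the edge is parallel to the indicator vector of the component avoiding $*$. For a flow polytope, we get uniform slacks by choosing a defining coordinate for each facet. Indeed, the support of a relative interior point of an edge contains exactly one undirected cycle, and the edge is parallel to its signed indicator vector.

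\begin{lemma}\label{lem:local}
Consider a polytope with uniform slacks.
\begin{itemize}
\item[(a)] The linear relations among the $n_e$, for the facets $e$ containing a given vertex, depend only on the face lattice.
\item[(b)] If $u,v,w$ are pairwise adjacent vertices, then $\ell(uv)=\ell(uw)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $v\in e$ and $w$ is adjacent to $v$, then $n_e(w-v)=s_e(w)$ is $0$ when $w\in e$ and $\ell(vw)$ otherwise. The edge directions at $v$ span the direction space of the polytope. So $\sum_{e\ni v}\theta_en_e=0$ if and only if $\sum_{e\ni v,\,e\not\ni w}\theta_e=0$ for every neighbor $w$ of $v$. This proves (a). For (b), take a facet $e$ containing $v$ and $w$ but not $u$. Then $\ell(uv)=s_e(u)=\ell(uw)$.
\end{proof}

The next proof propagates edge lengths through triangles, an idea from the study of Minkowski indecomposability \cite{She}.

\begin{proposition}\label{prop:rigid}
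Let $P$ be a connected poset. A polytope $F$ with uniform slacks that is combinatorially equivalent to $\OO(P)$ is affinely equivalent to it.
\end{proposition}
\begin{proof}
By Stanley's description of the faces \cite{Sta}, the vertices of $\OO(P)$ correspond to the filters of $P$. The edges correspond to the pairs $U\subsetneq U'$ of filters with $U'\setminus U$ connected. Use the same names for the vertices and edges of $F$.

We claim that every edge $(U,U')$ of $F$ has the same length $\ell$ as $(\varnothing,P)$. We use downward induction on the size of $C=U'\setminus U$. If $C\ne P$, a cover relation joins $C$ to a connected component $K$ of $U$ or of $P\setminus U'$. In the first case $U\setminus K$, $U$, $U'$ are pairwise adjacent filters. In the second case $U$, $U'$, $U'\cup K$ are. By Lemma \ref{lem:local}(b), our edge has the same length as an edge with difference $C\cup K$. This proves the claim.

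Let $s_e$ and $s'_e$ be the slacks of $\OO(P)$ and of $F$. The function $s_e$ takes only the values $0$ and $1$ on vertices. A vertex $v\notin e$ has a neighbor at which $s_e$ is smaller, and that neighbor lies in $e$. Hence $s'_e(v)=\ell$. So $s'_e(v)=\ell\,s_e(v)$ for all facets $e$ and all vertices $v$. The maps $(s_e)_e$ and $(s'_e)_e$ are injective and affine, and the images of the two polytopes differ by the factor $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Planarity is sufficient by Theorem \ref{thm:section}. If $\lambda$ has at most two values, then $Q(H,c)$ is a translate of a dilate of $\prod_i\OO(P_i)$, where the $P_i$ are the components of the poset of free elements. Suppose this product is combinatorially equivalent to a flow polytope. Then so is each factor, being a face. By Proposition \ref{prop:rigid} and Theorem \ref{thm:section}, each factor has a planar facet graph. These graphs glued at $*$ form $H$, so $H$ is planar.

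For three values, add to the bowtie $B$ of Example \ref{ex:bowtie} an element $o<a,a'$. Place a marking $0$ below $o$, a marking $1$ above $o$, and a marking $2$ above $b$ and $b'$. The polytope is given by
\[0\le x_o\le1,\qquad x_o\le x_a,x_{a'}\le x_b,x_{b'}\le2.\]
Its facet graph contains $K_{3,3}$, with parts $\{*,a,a'\}$ and $\{o,b,b'\}$. However, the projective transformation
\[x\longmapsto\frac{1}{2-x_o}\bigl(x_o,\ (x_v-x_o)_{v\in B}\bigr)\]
maps it bijectively onto $[0,1]\times\OO(B)$, which is integrally equivalent to a flow polytope.
\end{proof}

\section{Marked order polytopes up to combinatorial equivalence}
\label{sec:hard}

In this section we prove Theorem \ref{thm:hard}. We first show that certain markings can be moved from the root to other vertices of $H$ without changing the face lattice. We then encode a satisfiability problem in the task of moving them so that $H$ becomes planar.

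\subsection{Moving the markings}
Let $R$ be a poset with a maximum $\top$. Let $r\colon R\to\{1,\dots,k\}$ be a surjection with $r(u)>r(v)$ whenever $u<v$. Add an element marked $0$ above $\top$, and for each $i$ add an element marked $-i$ below the elements of $r^{-1}(i)$. The marked order polytope is
\[Q_R=\{x\in\R^R\mid x_u\le x_v\text{ for }u\lessdot v,\quad x_\top\le0,\quad x_v\ge-r(v)\text{ for }v\in R\}.\]
By Proposition \ref{prop:facets}, all of these inequalities define facets.

\begin{lemma}\label{lem:move}
For $2\le i\le k$ choose an \textbf{anchor} $y_i\in R$ with $r(y_i)<i$. Put $t_1=-2$ and $t_i=x_{y_i}-2^i$. Replacing each inequality $x_v\ge-r(v)$ of $Q_R$ by $x_v\ge t_{r(v)}$ gives a polytope $Q'$ combinatorially equivalent to $Q_R$.
\end{lemma}
\begin{proof}
For $x\in Q'$ all coordinates are nonpositive, and induction gives $2-2^{i+1}\le t_i\le-2^i$. So $Q'$ is bounded and $0>t_1>\dots>t_k$. Apply to every coordinate of $x$ an increasing bijection $[t_k,0]\to[-k,0]$ sending each $t_i$ to $-i$. This gives a point of $Q_R$ with the same tight inequalities.

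Conversely, let $x\in Q_R$. Define $h$ successively on $[-1,0],[-2,0],\dots,[-k,0]$ by $h(0)=0$, $h(-1)=-2$ and $h(-i)=h(x_{y_i})-2^i$, interpolating linearly. This makes sense because $x_{y_i}\ge1-i$. The same estimates show that $h$ is strictly increasing. Then $(h(x_v))_{v\in R}$ is a point of $Q'$ with the same tight inequalities as $x$. So the same sets of tight inequalities occur in both polytopes, and these sets determine the face lattice.
\end{proof}

\subsection{Switches and links}
By \cite[proof of Theorem 2a]{DJPSY}, satisfiability is NP-complete for formulas of the following kind. The variable--clause incidence graph is planar, each clause has two or three literals on distinct variables, and each variable occurs exactly three times, with both signs. Let $\Phi$ be such a formula, with connected incidence graph.

A \textbf{switch} has two vertices called \textbf{legs} and two or three vertices called \textbf{pins}. It has a \textbf{chord} from each leg to each pin, and a path of length three, its \textbf{spine}, between the legs. A \textbf{link} has two ends, each consisting of a pin and one or two chords at that pin. A \textbf{selection} picks one pin of each switch, and thereby selects the two chords of that switch at that pin. It is \textbf{admissible} if no link has a selected chord at both ends.

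In a plane drawing of the incidence graph, make the following replacements. A switch with two pins is drawn as a $4$-cycle with its spine inside.
\begin{itemize}
\item A variable becomes a switch with two pins, named true and false.
\item A clause with two literals becomes a switch with two pins. Both are called \textbf{ports}.
\item A clause with three literals becomes three switches, drawn as in Figure \ref{fig:clause}. The switch $\alpha$ has legs $z,\bar z$ and pins $p_1,p_2,p_3$, with $p_2$ in the middle and the spine between $p_2$ and $p_3$. The switch $\beta$ has legs $c,\bar c$ and pins $p_1,p_4$. It lies outside $\alpha$, and the chords at $p_1$ have cyclic order $\bar z,c,\bar c,z$. The switch $\gamma$ has pins $q_1,q_2$ and lies in the region of $\alpha$ between $p_1$ and $p_2$. One link joins a chord at $p_2$ to a chord at $q_2$. Another joins a chord at $q_1$ to the two chords $\bar zp_1$ and $cp_1$. The ports are $p_1$ and $p_3$ as pins of $\alpha$, and $p_4$ as a pin of $\beta$.
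\item An occurrence of a variable in a clause becomes a link. It joins a chord at the pin that makes the literal false to a chord at a port of the clause. Each port is used once, and at the port $p_1$ we use the chord $zp_1$.
\end{itemize}

Draw each link as a band attached along one chord at each end, using $\bar zp_1$ at an end with two chords. We require that the bands do not cross each other or the switches, that no chord belongs to two links, and that \emph{the two pins of each band are at opposite corners}.

These requirements can be met. At a variable, three distinct chords can be chosen in the required cyclic order. At $q_1$, at $q_2$ and at every port other than $p_1$, two consecutive chords are available, and exactly one of them puts the pins at opposite corners. For the port $p_1$, first assign it a literal, then reflect the drawing of the clause if necessary, and finally assign the other two ports in cyclic order.

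\begin{figure}[ht]
\begin{tikzpicture}[scale=.95,font=\small]
\coordinate (z) at (0,-2); \coordinate (zb) at (0,2);
\coordinate (p1) at (4,0); \coordinate (p2) at (-1,0);
\coordinate (p3) at (-3,0); \coordinate (p4) at (6,0);
\coordinate (c) at (5,1); \coordinate (cb) at (5,-1);
\coordinate (q1) at (1.9,0); \coordinate (q2) at (.3,0);
\coordinate (e) at (1.1,.6); \coordinate (eb) at (1.1,-.6);
\fill[gray!25] (p1)--(c)--(zb)--(q1)--(eb)--cycle;
\fill[gray!25] (p2)--(z)--(q2)--(e)--cycle;
\foreach \p in {p1,p2,p3} \draw (z)--(\p)--(zb);
\draw (p1)--(c)--(p4)--(cb)--cycle;
\draw (q1)--(e)--(q2)--(eb)--cycle;
\draw[dotted,thick] (z)--(-1.8,-.4)--(-1.8,.4)--(zb) (c)--(cb) (e)--(eb);
\foreach \p in {p1,p2,p3,p4,q1,q2} \fill (\p) circle (2pt);
\foreach \p in {z,zb,c,cb,e,eb} \draw[fill=white] (\p) circle (2pt);
\node[below] at (z) {$z$}; \node[above] at (zb) {$\bar z$};
\node[above] at (c) {$c$}; \node[below] at (cb) {$\bar c$};
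\node at (3.95,-.35) {$p_1$}; \node[left] at (p2) {$p_2$};
\node[left] at (p3) {$p_3$}; \node[right] at (p4) {$p_4$};
\node[right] at (q1) {$q_1$}; \node[left] at (q2) {$q_2$};
\begin{scope}[xshift=9.3cm]
\coordinate (y) at (0,-1.5); \coordinate (yp) at (0,1.5);
\coordinate (w) at (1.1,-1.1); \coordinate (a1) at (1.5,0);
\coordinate (a2) at (1,1); \coordinate (wp) at (-1.2,.7);
\coordinate (b) at (-1.2,-.6);
\draw (y)--(w)--(a1)--(a2)--(yp)--(wp)--(b)--cycle;
\draw (y)--(yp);
\draw[dashed] (a1)--(y)--(a2) (b)--(yp);
\foreach \p in {y,yp} \fill (\p) circle (2pt);
\foreach \p in {w,a1,a2,wp,b} \draw[fill=white] (\p) circle (2pt);
\node[below] at (y) {$y$}; \node[above] at (yp) {$y'$};
\node[right] at (w) {$w$}; \node[right] at (a1) {$a_1$};
\node[right] at (a2) {$a_2$}; \node[left] at (wp) {$w'$};
\node[left] at (b) {$b$};
\end{scope}
\end{tikzpicture}
\caption{Left: a clause with three literals, with spines dotted and the two inner links shaded. Right: the two rooms of a link. The dashed chords are not edges of $S_0$.}
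\label{fig:clause}
\end{figure}

\begin{lemma}\label{lem:sat}
$\Phi$ is satisfiable if and only if there is an admissible selection.
\end{lemma}
\begin{proof}
Call a port active if its switch picks it. Consider an admissible selection. If $\alpha$ picks $p_2$, then $\gamma$ picks $q_1$, and so $\beta$ picks $p_4$. Hence every clause has an active port. The link at that port forces its literal to be true.

Conversely, $(\alpha,\beta,\gamma)$ may pick $(p_1,p_1,q_2)$, $(p_3,p_1,q_2)$ or $(p_2,p_4,q_1)$. Each choice respects the two inner links and activates exactly one of the three ports. Given a satisfying assignment, activate the port of one true literal in each clause.
\end{proof}

Regard the links as edges between pins, and call the components of this graph \textbf{clusters}. A cluster is either a pair $\{p_2,q_2\}$, or a pin of a variable together with its one or two ports and any pins $q_1$ attached to them. Since the variables of a clause are distinct, we have:
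\begin{equation}\label{eq:cluster}
\text{each cluster is a tree, and the pins of a switch lie in distinct clusters.}
\end{equation}

\subsection{Constructing the poset}
At an end with two chords, enlarge the band by a thin triangle with corners $\bar z,p_1,c$, and erase the chord $\bar zp_1$. Each link is now a polygon $y,a_1,\dots,a_m,y',b$ with $m\in\{1,2\}$, whose ends consist of the chords $a_iy$ and of the chord $by'$. Make all of its sides edges, subdivide $ya_1$ by a vertex $w$ and $y'b$ by a vertex $w'$, and add the \textbf{diagonal} $yy'$. We call $w$ and $w'$ the \textbf{legs} of the link, and we call the two faces
\[y,w,a_1,\dots,a_m,y'\qquad\text{and}\qquad y',w',b,y\]
its \textbf{rooms}. Together with the spines and the chords that belong to no link, this gives a connected plane graph $S_0$.

Inside every other face of $S_0$, with boundary walk $v_1,\dots,v_n$, insert a cycle $u_1,u'_1,\dots,u_n,u'_n$. Add a \textbf{center} adjacent to all vertices of this cycle, and add the edges $u_iv_i$, $u'_iv_i$ and $u'_iv_{i+1}$, with indices modulo $n$. Call the result $S$. Its faces are rooms and triangles.

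\begin{lemma}\label{lem:faces}
\leavevmode
\begin{itemize}
\item[(a)] Two faces of $S$ meet in at most a vertex or an edge, the rooms are induced cycles, and $S$ is $3$-connected.
\item[(b)] Let $f$ and $\bar f$ be faces containing, respectively, the two legs of a switch or link. For a switch, $f\cap\bar f$ is empty or is one pin of the switch. For a link, $f\cap\bar f$ is contained in the diagonal. In particular $f\ne\bar f$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:cluster}, a switch leg has at most one chord into each cluster. An edge of $S_0$ from the leg to that cluster is either this chord or a side of its room, and there is at most one such edge. Hence $S$ is simple and the rooms are induced. It follows that a triangle meets any other face in at most a vertex or an edge. The two rooms of a link meet in its diagonal. Rooms of different links in one cluster share at most a pin. Rooms in different clusters can share only switch legs, and at most one, since each pair $\{c,\bar z\}$ lies in just one room. Finally, a simple plane graph whose faces are bounded by cycles meeting in this way is $3$-connected \cite[Section 5.5]{MT}. This proves (a).

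For (b), call two distinct vertices \emph{near} if they lie on a common face of $S$. A vertex outside $S_0$ is near at most two vertices of $S_0$, and if two, they are adjacent. Vertices of $S_0$ are near exactly when they are adjacent in $S_0$ or share a room. The vertices of $S_0$ near a link leg all lie in its room, which settles the case of links.

The vertices of $S_0$ near a switch leg are its neighbor on the spine, the pins of its unlinked chords, and the vertices of the rooms of its linked chords. No room contains both legs of a switch, so these legs are not near each other. Suppose $v$ is near both. It is not an inner vertex of a spine. It is not a link leg, since a link leg lies in only one room. It is not a switch leg, since a switch leg is near at most one other. So $v$ is a pin, in the cluster of a unique pin $y$ of the switch. If $v\ne y$, then the two chords of the switch at $y$ belong to two different links from $y$ to $v$, contradicting \eqref{eq:cluster}. Thus $v=y$. The pins on one face lie in one cluster, so $f\cap\bar f$ contains at most one pin of the switch.
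\end{proof}

\begin{lemma}\label{lem:order}
Partition $V(S)$ into classes: the pair of legs of each switch, the pair of legs of each link, and singletons. The classes can be ordered, starting with a singleton, so that:
\begin{itemize}
\item[(a)] every vertex but the first has a neighbor in an earlier class;
\item[(b)] all pins precede all legs;
\item[(c)] the two legs of each pair are joined by a path whose inner vertices lie in later classes.
\end{itemize}
\end{lemma}
\begin{proof}
Form an auxiliary graph on the pins and centers. Its edges are the diagonals and the paths $v_i,u_i,\text{center}$ for which $v_i$ is a pin. In this graph, the pins on any one face of $S_0$ lie in one component. The edges of $S_0$ not containing a pin are those of the spines, the edges $c\bar z$, and the edges $wa_1$ and $w'b$. They form a forest. So one can pass between any two faces of $S_0$ crossing only edges that contain a pin, and the auxiliary graph is connected.

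Choose a spanning tree of it containing all diagonals. Let $T\subseteq V(S)$ consist of the pins, the centers and the vertices $u_i$ on the chosen paths. Let $X$ be $T$ together with all link legs. Both $T$ and $X$ induce trees in $S$. Each face that meets $X$ does so in a path along its boundary; for the first room of a link this path is $w,y,y'$. Walk around the tree $X$. Two consecutive edges leaving $X$ lie on a common face, and the rest of that face joins their outer ends while avoiding $X$. Hence $S-X$ is connected.

List $T$ first, so that each vertex after the first has an earlier neighbor. Then list the pairs of link legs, each of which is adjacent to a pin. Then list the pairs of switch legs, each of which is adjacent to a pin or a link leg. Finally list the remaining vertices so that (a) holds. For (c), use the spine for a switch, and a path through $S-X$ for a link.
\end{proof}

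Adjacent vertices lie in different classes by Lemma \ref{lem:faces}(b). Let $S'$ be obtained from $S$ by subdividing every edge once. Insert each midpoint as a singleton class somewhere between the classes of its two neighbors. The conclusions of Lemma \ref{lem:order} still hold in $S'$.

Let $r(v)$ be the position of the class of $v$, and direct every edge of $S'$ toward the smaller value of $r$. This orientation is acyclic. No edge is bypassed by another directed path, since each edge contains a vertex of indegree and outdegree one. So $S'$ is the Hasse diagram of a poset $R$. By Lemma \ref{lem:order}(a), the first vertex is its maximum $\top$. This defines the marked order polytope $Q_R$.

\subsection{Comparing flow networks and selections}

\begin{proposition}\label{prop:reduction}
$Q_R$ is combinatorially equivalent to a flow polytope if and only if there is an admissible selection.
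\end{proposition}
\begin{proof}
Given an admissible selection, choose anchors as follows. For a singleton class other than $\{\top\}$, take an earlier neighbor. For the legs of a switch, take the pin it picks. For the legs of a link, take $y$ if some chord $a_iy$ is selected, and take $y'$ otherwise. The polytope $Q'$ of Lemma \ref{lem:move} is full-dimensional and has the form $Q(H,c)$. Here $H$ consists of $S'$, two edges between $*$ and $\top$, and an edge from each other vertex to the anchor of its class.

Each anchor edge either runs alongside an edge of $S$ or $S'$, or can be drawn across a room. If a link has anchor $y$, then the edges across its first room all end at $y$. Only $w'y$ runs across its second room, because $by'$ is not selected. If the anchor is $y'$, then only $wy'$ runs across the first room, and at most $by'$ across the second. So $H$ is planar. After discarding any redundant inequalities, Proposition \ref{prop:upper} shows that $Q'$ is integrally equivalent to a flow polytope.

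\smallskip
Conversely, suppose $Q_R$ is combinatorially equivalent to $\F_G(a)$, with $G$ reduced. For each facet choose a defining edge of $G$. Apply Lemma \ref{lem:local}(a) at the vertex $0$ of $Q_R$. It lets us identify $Z(G)$ with $\R^R$ so that the edge of a cover $u\lessdot v$ carries $x_v-x_u$, and the edge of $x_\top\le0$ carries $-x_\top$. Let $n_v$ be the linear form carried by the edge of $x_v\ge-r(v)$.

Let $r^{-1}(i)=\{z,\bar z\}$ be any pair of legs. The point of $Q_R$ with $x_v=-\min(r(v),i)$ lies on the facets $x_z=-i$ and $x_{\bar z}=-i$. It also lies on the facets of all covers along the path of Lemma \ref{lem:order}(c). These facets therefore share a vertex, and Lemma \ref{lem:local}(a) gives
\begin{equation}\label{eq:pair}
n_z-n_{\bar z}=x_z-x_{\bar z}.
\end{equation}

Delete the edge carrying $-x_\top$, which is not a bridge. The remaining circulations form the hyperplane $x_\top=0$. A linear form on this hyperplane is uniquely $\sum_{v\in R}\theta_vx_v$ with $\sum_v\theta_v=0$, and we call $\{v\mid\theta_v\ne0\}$ its \textbf{support}. A circulation vanishing on all cover edges is zero, so the other edges form a forest.

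Contracting this forest gives a connected graph whose circulations are the vectors $(x_v-x_u)_{u\lessdot v}$. These are also the circulations of the planar dual of $S'$, which is the $3$-connected dual of $S$ with every edge doubled. By Whitney's theorem, a loopless $3$-connected graph is determined by its cycles among connected graphs on the same edge set \cite[Section 5.3]{Oxl}. So the contracted graph is the dual of $S'$. Since the circulations agree, so do the orientations, up to reversing all edges.

Each tree of the forest thus belongs to a face $f$ of $S'$. An edge of the tree splits it in two, and so splits the boundary edges of $f$ into two sets $L$ and $L'$. By conservation, this tree edge carries
\[\pm\sum_{(u,v)\in L}(x_v-x_u),\]
where the boundary edges are directed consistently around $f$. Its support is the set of vertices of $f$ at which an edge of $L$ meets an edge of $L'$. For two edges of one tree, some side of the first is contained in a side of the second. This gives:
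\begin{itemize}
\item[($\star$)] If a forest edge belonging to $f$ has support $\{u,v\}$, then the support of any other forest edge belonging to $f$ lies in one of the two boundary paths of $f$ from $u$ to $v$.
\end{itemize}

Consider a pair of legs $\{z,\bar z\}$ again. They lie on no common face, so neither $n_z$ nor $n_{\bar z}$ has both in its support. By \eqref{eq:pair}, the two supports are, in some order, $\{z\}\cup Y$ and $\{\bar z\}\cup Y$ for one set $Y$ avoiding $z$ and $\bar z$. The set $Y$ is nonempty because coefficients sum to zero. It lies on a face containing $z$ and on a face containing $\bar z$. For a switch, Lemma \ref{lem:faces}(b) shows that $Y$ is a single pin of the switch. Let the switch pick this pin.

It remains to check that this selection is admissible. For the legs $w,w'$ of a link, Lemma \ref{lem:faces}(b) shows that $Y$ lies in the subdivided diagonal $yy'$. Suppose a chord $a_iy$ is selected. Then some forest edge has support $\{a_i,y\}$. These two vertices are nonadjacent in $S$, so by Lemma \ref{lem:faces}(a) that edge belongs to the first room. Suppose also that $Y\ne\{y\}$. The face of the forest edge with support $\{w\}\cup Y$ then contains $w$ and $y'$, so it is the first room too. But $w$ and $Y\setminus\{y\}$ lie in the interiors of different boundary paths from $a_i$ to $y$, contradicting ($\star$). Hence $Y=\{y\}$. By the same argument in the second room, $Y=\{y'\}$ if $by'$ is selected. So no link has a selected chord at both ends.
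\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
The marked poset of $Q_R$ is built from $\Phi$ in polynomial time, and its markings are $0,-1,\dots,-k$ with $k\le|R|$. By Lemma \ref{lem:sat} and Proposition \ref{prop:reduction}, $\Phi$ is satisfiable exactly when $Q_R$ is combinatorially equivalent to a flow polytope. For a formula with disconnected incidence graph, take the disjoint union of the marked posets of its components. Its polytope is the product of theirs, and a product is combinatorially equivalent to a flow polytope exactly when each factor is.
\end{proof}

\begin{remark}
By Theorem \ref{thm:section}, integral equivalence to a flow polytope is decidable in polynomial time. By Theorem \ref{thm:rigid}, so is combinatorial equivalence when there are two marking values. The reduction above uses an unbounded number of values. We do not know the complexity for a fixed number of values greater than two, nor whether the general problem lies in NP.
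\end{remark}

\end{document}
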